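\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sl}{\mathsf{S}}
\newcommand{\Ul}{\mathsf{U}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\p}{{\rm p}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\z}{\langle z\rangle}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\begin{document}

\title{Global solutions and the viscosity limit of three-dimensional
fluid flows with linear growth at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

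\begin{abstract}
We prove that the Euler and the Navier-Stokes equations on $\R^3$ have global smooth solutions
near a uniform straining flow with two expanding directions. The initial vorticity lies in a
Gevrey class of order $s<3$. It needs no symmetry, and it can be arbitrarily large if the strain
is strong enough. The estimates are independent of the viscosity $\nu\ge 0$, and as $\nu\to 0+$
the solutions converge to the solution of the Euler equation uniformly on $[0,\infty)\times\R^3$.
For a constant strain and $\nu=0$ the perturbation of the velocity tends to zero, while the
vorticity grows exponentially and collapses onto a sheet. The proof uses coordinates that
follow this sheet and energy estimates with conormal derivatives.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u(t,x)$ and the pressure $\p(t,x)$ of an incompressible fluid that fills $\R^3$ satisfy
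\begin{equation}\label{eq:NS}
u_t+u\cdot\nabla u=\nu\Delta u-\nabla\p,\quad\Div u=0,\quad u|_{t=0}=u_0.
\end{equation}
This is the Navier-Stokes equation if $\nu>0$ and the Euler equation if $\nu=0$.
McOwen and Topalov \cite{MT} solved \eqref{eq:NS} in weighted Sobolev spaces whose elements may
grow like $|x|^\kappa$, $\kappa<1/2$, and proved that the solutions converge as $\nu\to 0+$.
Their solutions are local in time. It is natural to ask whether unbounded flows in three dimensions,
and their viscosity limit, can exist for all time when the data are large and have no symmetry.
We show that this happens at linear growth, and that the growth itself prevents singularities.

The behavior at infinity will be prescribed by a {\em straining flow} $A(t)x$, where
\begin{equation}\label{eq:A}
A=\diag(a_1,a_2,-a_1-a_2),\quad a_1,a_2\in C^\infty\big([0,\infty)\big),\quad 0\le a_2\le a_1\le 2a_2.
\end{equation}
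This field solves \eqref{eq:NS} for all $\nu$, with pressure $-\frac12x\cdot(\dot A+A^2)x$.
It stretches the two horizontal directions by the factors
\[
\lambda_i(t):=\exp\int_0^ta_i(t')\,dt',\quad i=1,2.
\]
We write $u=Ax+v$ and $\omega:=\curl u=\curl v$. Throughout the paper $\omega_0$ is a divergence free
vector field in the Schwartz space $\Sz$, $v_0:=\curl(-\Delta)^{-1}\omega_0$, and $u_0=A(0)x+v_0$.
For $s>1$ and $R\ge 1$ we set
\begin{equation}\label{eq:norm}
\|\omega_0\|_{s,R}:=\sup_{\alpha\in\mathbb{Z}^3_{\ge 0}}
\frac{\big\|\langle x_3\rangle^{\alpha_3}\partial^\alpha\omega_0\big\|_{L^2}}{R^{|\alpha|}(|\alpha|!)^s},
\quad\langle x_3\rangle:=\sqrt{1+x_3^2}.
\end{equation}
As in the spaces of \cite{MT}, a derivative comes with a weight, but here this is required only in
the vertical direction. If $\omega_0$ has compact support and is of Gevrey class $s$, then
\eqref{eq:norm} is finite for some $R$. The strength of the strain enters through the number
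\begin{equation}\label{eq:I}
I:=\int_0^\infty\beta(t)\,dt,\quad\beta:=\lambda_1^{1-1/s}\lambda_2^{-2/s}.
\end{equation}
Our main result is the following Theorem.

\begin{Th}\label{th:global}
Assume that $2<s<3$ and $R\ge 1$. There exists $\varepsilon_0>0$, depending only on $s$ and $R$, with the
following property. If $A$ satisfies \eqref{eq:A}, $I<\infty$, and
\begin{equation}\label{eq:small}
I\,\|\omega_0\|_{s,R}\le\varepsilon_0,
\end{equation}
then for any $\nu\ge 0$ the equation \eqref{eq:NS} has a unique solution with
$u-Ax\in C\big([0,\infty),H^3\big)$. The solution is smooth on $[0,\infty)\times\R^3$, and for any
$0<\gamma<1$ and $t\ge 0$,
\begin{align}
\|\omega(t)\|_{L^\infty}&\le C\,\lambda_1(t)\,\|\omega_0\|_{L^\infty},\label{eq:vorticity_bound}\\
\|u(t)-A(t)x\|_{L^\infty}&\le C_\gamma\,\lambda_2(t)^{-\gamma}
\big(\|\omega_0\|_{L^1}+\|\omega_0\|_{s,R}\big).\label{eq:decay}
\end{align}
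The constants are independent of $\nu$, $A$, and $\omega_0$.
\end{Th}

Since $\beta\ge\lambda_2^{1-3/s}$, the condition $I<\infty$ implies that $\lambda_2(t)\to\infty$.
The basic example is the steady flow $a\,(x_1,x_2,-2x_3)$ with a constant $a>0$. Then
$\lambda_1=\lambda_2=e^{at}$, and \eqref{eq:small} says that $\|\omega_0\|_{s,R}$ is at most a fixed
multiple of $a$. Hence this flow is asymptotically stable in the sense of \eqref{eq:decay}, also for
the Euler equation. For a general constant strain, $I<\infty$ exactly when $s<1+2a_2/a_1$.
The Gevrey classes increase with $s$, so the assumption $s>2$ does not restrict the data.

Denote the solution in Theorem \ref{th:global} by $u^{(\nu)}$. The viscosity limit holds uniformly
for all time.

\begin{Th}\label{th:limit}
Under the assumptions of Theorem \ref{th:global},
\[
\lim_{\nu\to 0+}\ \sup_{t\ge 0}\big\|u^{(\nu)}(t)-u^{(0)}(t)\big\|_{L^\infty}=0.
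\]
Moreover, $u^{(\nu)}-u^{(0)}=O(\nu)$ in $C\big([0,T],H^m\big)$ for any $T>0$ and $m\ge 0$.
\end{Th}

The strain may vanish at $t=0$, and it may tend to zero as $t\to\infty$. For instance, if
$a_1=a_2=Lt/(1+t^2)$ then $\lambda_1=\lambda_2=(1+t^2)^{L/2}$, and $I\to 0$ as $L\to\infty$.
This gives the following result, in which the initial velocity has finite energy and arbitrary size.

\begin{Coro}\label{coro:large}
Assume that $\|\omega_0\|_{s,R}<\infty$ for some $s<3$ and $R\ge 1$. Then for any $\nu\ge 0$ the equation
\eqref{eq:NS} with $u_0=v_0$ has a global smooth solution such that $|u^{(\nu)}(t,x)|\le C\x$, with $C$
independent of $t$ and $\nu$. These solutions tend to zero locally uniformly as $t\to\infty$, and
$u^{(\nu)}\to u^{(0)}$ uniformly on $[0,\infty)\times\R^3$ as $\nu\to 0+$.
\end{Coro}

The inviscid solutions stay smooth although their vorticity becomes unbounded. It concentrates in a layer of
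thickness $1/(\lambda_1\lambda_2)$, where it has a limiting profile.

\begin{Th}\label{th:sheet}
In Theorem \ref{th:global} assume that $\nu=0$ and $\omega_0\ne 0$. Then there exist a smooth function
$h(t,y)$, $y\in\R^2$, and continuous rapidly decaying functions $W_1,W_2$ on $\R^3$, not both zero, such that
\[
\frac1{\lambda_i}\,\omega_i\Big(t,\lambda_1y_1,\lambda_2y_2,h(t,y)+\frac{z}{\lambda_1\lambda_2}\Big)\to W_i(y,z),
\quad i=1,2,
\]
uniformly on $\R^3$ as $t\to\infty$. In particular, $\|\omega(t)\|_{L^\infty}\ge c\,\lambda_2(t)$ for some $c>0$
and all $t\ge 0$.
\end{Th}

For the steady flow $a\,(x_1,x_2,-2x_3)$ we thus obtain a whole ball of initial data for which the Euler
equation has a global smooth solution, and $\|\omega(t)\|_{L^\infty}$ is comparable to $e^{at}$ unless $\omega_0=0$.

If the strain is allowed to depend on $\nu>0$, the Gevrey condition can be dropped. This is much more
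elementary. Let $\hat f(k,x_3)$ be the Fourier transform of $f$ in the horizontal variables, and let
$\|f\|_{\A_q}:=\int_{\R^2}\|\hat f(k,\cdot)\|_{L^q(\R)}\,dk$.

\begin{Th}\label{th:viscous}
There exists an absolute constant $\varepsilon_1>0$ such that, if $\nu>0$, $a_1=a_2\ge 0$, and
\[
\|\omega_0\|_{\A_1}^2\int_0^\infty\lambda_1(t)^{-2}\,dt\le\varepsilon_1\nu,
\]
then \eqref{eq:NS} has a global smooth solution with $\|u(t)-A(t)x\|_{L^\infty}\le C\|\omega_0\|_{\A_1}/\lambda_1(t)$.
In particular, any divergence free $u_0\in\Sz$ is the initial value of a global smooth solution of the
Navier-Stokes equation with at most linear growth.
\end{Th}

When $A(t)\ne 0$ our solutions have infinite energy, and they are unique only after $A$ is fixed.
The results make no claim about the regularity of solutions with finite energy, which for the Euler equation
is known to fail for $C^{1,\alpha}$ data \cite{Elgindi}.

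\medskip

\noindent{\em The conjugated equation and the Gevrey order.}
The strain flattens the vorticity into a layer of thickness $\ell$ and aspect ratio $\epsilon$,
\begin{equation}\label{eq:ell}
\ell:=\frac1{\lambda_1\lambda_2},\quad\epsilon:=\frac{\ell}{\lambda_2}\le 1,
\quad\text{so that}\quad\beta=\lambda_1\epsilon^{1/s}.
\end{equation}
In the layer $|\nabla v|$ is of order $\lambda_1$, which is not integrable in time. Also, the layer bends by
much more than its thickness, so the coordinates of the linear flow are not adapted to it. We conjugate the
equation by a volume preserving diffeomorphism that follows the layer (Section \ref{sec:conjugated}).
After that, every nonlinear term is controlled by the derivatives of $v$ {\em along} the layer.
At horizontal frequency $k$ these are smaller than $\nabla v$ by a factor $(\epsilon k)^{1/s}$
(Lemma \ref{lem:velocity}). The nonlinearity therefore costs $1/s$ of a derivative, with the integrable
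coefficient $\beta$, and a Gevrey norm of order $s$ absorbs this loss (Proposition \ref{prop:energy}).

Heuristically, the Kelvin-Helmholtz instability amplifies the frequency $k$ at the rate
$\lambda_1\min(1,\epsilon k)$. For a constant strain the time integral of this rate is of order
$k^{a_1/(a_1+2a_2)}$. This suggests that the bound $s<1+2a_2/a_1$ is optimal up to the endpoint.
We do not prove this.

\medskip

\noindent{\em Related work.}
Local solutions with linear growth were constructed by Hieber and Sawada \cite{HS} for $\nu>0$ and by
Chae and Wolf \cite{CW} for $\nu=0$. In two dimensions, Cobb and Koch \cite{CK} obtained global solutions of
the Euler equation with growth $|x|^\kappa$, $\kappa<1/2$.
In three dimensions, global regularity near a linear flow is known for fast rotation when $\nu>0$ \cite{BMN}.
For the Euler equation near a rigid rotation it was proved by Guo, Pausader, and Widmayer \cite{GPW} for
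axisymmetric data and by Ren and Tian \cite{RT} without symmetry. These results rest on oscillations and
dispersion. A straining flow is not dispersive, and hyperbolic stagnation points are a classical source of
linear instability in $L^2$ \cite{FV}. The stability of Burgers vortices \cite{GM} concerns a strain with one
expanding direction and relies on the viscosity. For compressible gases, an expanding linear flow gives global
solutions \cite{Grassin}, but there the volume increases.

The idea that stretching suppresses the Kelvin-Helmholtz instability comes from the fluid mechanics
literature \cite{MG,DHJS}, and exponentially thinning vortex layers are seen in computations \cite{Brachet}.
Coordinates attached to a thin layer were used in \cite{BP,CLS} for analytic planar flows on short time intervals.
We borrow conormal derivatives from \cite{MR} and the shrinking Gevrey radius from \cite{LO}. The combination of a
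Gevrey norm with coordinates that depend on the solution is familiar from \cite{BM}.
We are not aware of an earlier global existence theorem for general localized perturbations of a straining flow
in the three-dimensional Euler equation, or of a viscosity limit for them that is uniform in time.

\section{The conjugated vorticity equation}\label{sec:conjugated}
In this Section we rewrite the equation in coordinates that follow the layer.
Let $u=Ax+v$ be the maximal solution given by Lemma \ref{lem:local} in Appendix \ref{sec:local}, and let
$[0,T_*)$ be its interval of existence. Its vorticity lies in $\Sz$ and satisfies
\begin{equation}\label{eq:vorticity}
\omega_t+(Ax+v)\cdot\nabla\omega=A\omega+\omega\cdot\nabla v+\nu\Delta\omega.
\end{equation}
For a vector $w\in\R^3$ we write $w':=(w_1,w_2)$. Given a function $h(t,y)$, $y\in\R^2$, consider the volume preserving
diffeomorphism
\begin{equation}\label{eq:phi}
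x=\varphi_t(y,z):=\big(\lambda_1y_1,\lambda_2y_2,h(t,y)+\ell z\big).
\end{equation}
We denote a function of $x$ and its composition with $\varphi_t$ by the same letter. The components of vectors are
not transformed. Set
\[
T_i:=\lambda_i^{-1}\partial_{y_i},\quad\theta_i:=T_ih\quad(i=1,2),\quad
\partial_3:=\ell^{-1}\partial_z,\quad\n:=(-\theta_1,-\theta_2,1),
\]
$T:=(T_1,T_2)$, and $\nabla_0:=(T_1,T_2,\partial_3)$. Then $\theta$ is the slope of the surfaces $z={\rm const}$, and
\begin{equation}\label{eq:nabla}
\nabla_x=(T,0)+\n\,\partial_3=\nabla_0-(\theta,0)\,\partial_3 .
\end{equation}
Let $\bar f(y):=\int_0^1f(y,z)\,dz$. We define $h$ by
\begin{equation}\label{eq:h}
h_t+(a_1+a_2)h=\n\cdot\bar v,\quad h|_{t=0}=0.
\end{equation}
Since $\bar v$ depends on $h$ but not on its derivatives, this is a scalar quasilinear equation of first order.
By \eqref{eq:symbol}, its coefficients and their derivatives are $O(\langle y\rangle^{-2})$, apart from the term $(a_1+a_2)h$.
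Hence it has a unique smooth solution with values in $H^m(\R^2)$ for all $m$, which can be continued in $[0,T_*)$
as long as $\theta$ stays bounded. We work on the interval of existence of $h$.

We will use the commuting vector fields
\[
\Gamma:=(\Gamma_1,\Gamma_2,\Gamma_3):=(\partial_{y_1},\partial_{y_2},D),\quad D:=\z\,\partial_z .
\]
By \eqref{eq:symbol}, $\Gamma^\alpha v\in H^1(\R^3)$ and $\Gamma^\alpha\omega\in\Sz$ for any multi-index $\alpha$. Finally, set
\begin{equation}\label{eq:B}
B:=\Big(\frac{v_1}{\lambda_1},\frac{v_2}{\lambda_2},b\Big),\quad
b(y,z):=-\frac1{\z}\int_0^1\!\!\int_{z_0}^z(T\cdot v')(y,z_1)\,dz_1\,dz_0 .
\end{equation}

\begin{Lem}\label{lem:conjugated}
The vector field $B\cdot\Gamma$ is divergence free with respect to $dy\,dz$, and
\begin{align}
&\omega_t+B\cdot\Gamma\omega=A\omega+F+\nu\,\nabla_0\cdot(\G\nabla_0\omega),\label{eq:omega}\\
&\partial_t\theta_i+\bar B'\cdot\nabla_y\theta_i+(a_i+a_1+a_2)\theta_i=T_i\bar v_3-\theta\cdot T_i\bar v',\label{eq:theta}\\
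&\nabla_0\times v=\omega+(\theta,0)\times\partial_3v,\quad\nabla_0\cdot v=\theta\cdot\partial_3v'.\label{eq:divcurl}
\end{align}
Here the entries of the matrix $\G-{\rm Id}$ are polynomials in $\theta$ of degree $\le 2$ without constant term, and
\begin{equation}\label{eq:F}
F:=\omega\cdot\nabla_xv=\omega'\cdot Tv+N\,\partial_3v,\quad
N:=\n\cdot\omega=\n\cdot\big((T,0)\times v\big).
\end{equation}
If $|\theta|\le 1$ then $|F|\le C\,|Tv|\,|\omega|$ pointwise.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:conjugated}]
By \eqref{eq:nabla},
\begin{equation}\label{eq:normal}
\omega=(T,0)\times v+\n\times\partial_3v,\quad 0=T\cdot v'+\n\cdot\partial_3v .
\end{equation}
These identities are equivalent to \eqref{eq:divcurl}, and together with \eqref{eq:nabla} they give \eqref{eq:F}.
They also show that $|\partial_3v|\le|\omega|+C|Tv|$. If $|\theta|\le 1$ then $|N|\le C\min(|\omega|,|Tv|)$, and the
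bound on $F$ follows.

Consider a trajectory $\dot x=Ax+v$. Then $\dot y_i=v_i/\lambda_i$. Differentiating $x_3=h+\ell z$ and using
$\dot\ell=-(a_1+a_2)\ell$ and \eqref{eq:h}, we find
\[
\ell\dot z=\n\cdot v-h_t-(a_1+a_2)h=\n\cdot v-\n\cdot\bar v .
\]
By \eqref{eq:normal}, $\partial_z(\n\cdot v)=-\ell\,T\cdot v'$. Hence $\dot z=\z b$. This shows that the material
derivative is $\partial_t+B\cdot\Gamma$, and that $B\cdot\Gamma$ is divergence free.
Write \eqref{eq:nabla} as $\nabla_x=\mathsf{M}\nabla_0$. Since $\theta$ does not depend on $z$, we have
$\Delta_x=\nabla_0\cdot(\G\nabla_0)$ with $\G:=\mathsf{M}^T\mathsf{M}$. This proves \eqref{eq:omega}.
To obtain \eqref{eq:theta}, apply $T_i$ to \eqref{eq:h} and use $T_ih_t=\partial_t\theta_i+a_i\theta_i$ and
$T_i\theta_k=T_k\theta_i$.
\end{proof}

\section{Estimates in Gevrey spaces}\label{sec:Gevrey}
The purpose of this Section is to prove an energy inequality for the pair $(\omega,\theta)$.
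We fix $2<s<3$ and $0<\rho_0\le 2^{-22}$. The letter $C$ denotes constants that depend only on $s$ and $\rho_0$.
In particular, they do not depend on $t$, $\nu$, $A$, or the integer $n$ below.

Besides $L^2=L^2(\R^3,dy\,dz)$ we use the norms
\[
\|f\|_\Sl:=\sup_{z_0\in\R}\|f\|_{L^2(\R^2\times(z_0,z_0+1))},\quad
\|f\|_\Ul:=\sup_Q\|f\|_{L^2(Q)},
\]
where $Q$ runs over the translates of the unit cube. Clearly $\|f\|_\Ul\le\|f\|_\Sl\le\|f\|_{L^2}$.
If $f$ does not depend on $z$ then $\|f\|_\Sl=\|f\|_{L^2(\R^2)}$.
Let $\Gamma^jf$ be the vector $(\Gamma^\alpha f)_{|\alpha|=j}$, equipped with the Euclidean norm.
For $\rho\in[\rho_0/2,\rho_0]$, an integer $n\ge 6$, $\sigma\in\R$, and $X\in\{L^2,\Sl,\Ul\}$, set
\begin{gather*}
c_j:=\frac{\rho^j(j+1)^{12}}{(j!)^s},\qquad
|f|_{X,\sigma}^2:=\sum_{j=0}^n(j+1)^{2\sigma}c_j^2\,\|\Gamma^jf\|_X^2,\\
\D_\sigma(f)^2:=\sum_{j=0}^n(j+1)^{2\sigma}c_j^2\,\|\nabla_0\Gamma^jf\|_{L^2}^2 .
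\end{gather*}
The sums are finite, so all quantities that we absorb below are finite. We record the inequalities
\begin{gather}
c_j\le\frac{2^{12}\rho}{j}\,c_{j-1},\qquad c_{j-1}\le Cj^sc_j\qquad(j\ge 1),\label{eq:c1}\\
\binom jlc_j\le C\binom jl^{1-s}\frac{c_l\,c_{j-l}}{(l+1)^{12}}\qquad(0\le l\le j/2).\label{eq:c2}
\end{gather}

\subsection{Products and commutators}

\begin{Lem}\label{lem:product}
For $X\in\{L^2,\Sl,\Ul\}$, $|\sigma|\le 1$, and $i=1,2,3$,
\begin{gather}
|gf|_{X,\sigma}\le C\big(|g|_{\Ul,-1}|f|_{X,\sigma}+|g|_{\Ul,\sigma}|f|_{X,-1}\big),\label{eq:product}\\
\Big(\sum_{j=0}^n\frac{c_j^2}{j+1}\big\|[\Gamma^j,g]\,\Gamma_if\big\|_X^2\Big)^{1/2}\le
C\big(|g|_{\Ul,-1}|f|_{X,1/2}+|g|_{\Ul,-1/2}|f|_{X,-1}\big).\label{eq:commutator}
\end{gather}
Moreover, $\|g\|_{L^\infty}+\|\Gamma g\|_{L^\infty}\le C|g|_{\Ul,-1}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:product}]
We have $|\partial_zf|\le|Df|$ and $|\partial_z^2f|\le|D^2f|+|Df|$. Hence, by Sobolev's inequality,
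$\|f\|_{L^\infty(Q)}\le C\sum_{k\le 2}\|\Gamma^kf\|_{L^2(Q)}$ on any unit cube. This proves the last statement.
Summing over cubes, we also obtain
\begin{equation}\label{eq:cubes}
\|gf\|_X\le C\|f\|_X\sum_{k\le 2}\|\Gamma^kg\|_\Ul,\qquad
\|gf\|_X\le C\|g\|_\Ul\sum_{k\le 2}\|\Gamma^kf\|_X .
\end{equation}
By \eqref{eq:c1} and $s<3$, for $l\le n/2$,
\begin{equation}\label{eq:low}
c_l\sum_{k\le 3}\|\Gamma^{l+k}f\|_X\le C(l+1)^{10}|f|_{X,-1}.
\end{equation}
Leibniz's rule, the identity $\sum_{|\mu|=l}\binom\alpha\mu=\binom{|\alpha|}l$, and the Cauchy-Schwarz inequality give
\[
|\Gamma^j(gf)|\le\sum_{l=0}^j\binom jl|\Gamma^lg|\,|\Gamma^{j-l}f|,\qquad
\big|[\Gamma^j,g]\,\Gamma_if\big|\le\sum_{l=1}^j\binom jl|\Gamma^lg|\,|\Gamma^{j-l+1}f| .
\]
Put $f_j:=c_j\|\Gamma^jf\|_X$ and $g_j:=c_j\|\Gamma^jg\|_\Ul$. We apply the first inequality in \eqref{eq:cubes}
to the terms with $l\le j/2$ and the second one to the other terms. By \eqref{eq:c2} and \eqref{eq:low},
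\[
c_j\|\Gamma^j(gf)\|_X\le C\sum_{0\le l\le j/2}\frac{|g|_{\Ul,-1}\,f_{j-l}+|f|_{X,-1}\,g_{j-l}}{(l+1)^2}.
\]
In the commutator, the terms with $1\le l\le j/2$ contain one more derivative of $f$. By \eqref{eq:c1} this costs a factor $Cj^s$.
For these terms $\binom jl\ge j$, so that $\binom jl^{1-s}j^s\le j$. Hence
\[
c_j\big\|[\Gamma^j,g]\,\Gamma_if\big\|_X\le
C\sum_{1\le l\le j/2}\frac{j\,|g|_{\Ul,-1}\,f_{j-l+1}}{(l+1)^2}+
C\sum_{0\le l\le j/2}\frac{|f|_{X,-1}\,g_{j-l}}{(l+1)^2}.
\]
In all these sums $j+1$ and $j-l+1$ are comparable. Young's inequality for the convolution of sequences now gives
\eqref{eq:product} and \eqref{eq:commutator}.
\end{proof}

The fields $\Gamma$ commute with $T$, but $D$ does not commute with $\partial_3$. Write $z=\sinh\zeta$, so that
$D=\partial_\zeta$ and $\z=\cosh\zeta$, and set $\phi_l:=\z D^l\z^{-1}$ and $\tau:=z/\z$. For complex $w$ with $|w|\le 1/2$
we have $|\cosh(\zeta+w)|\ge(2-\sqrt e)\cosh\zeta$ and $|\sinh(\zeta+w)|\le\sqrt e\cosh\zeta$. By Cauchy's estimate,
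\begin{equation}\label{eq:Cauchy}
|\phi_l|\le 5\cdot 2^l\,l!,\qquad|D^l\tau|\le 5\cdot 2^l\,l!\qquad(l\ge 0).
\end{equation}

\begin{Lem}\label{lem:vertical}
For $0\le\sigma\le 1$,
\begin{gather}
\Big(\sum_{j=0}^n(j+1)^{2\sigma}c_j^2\big\|[\Gamma^j,\partial_3]f\big\|_{L^2}^2\Big)^{1/2}\le\frac1{50}\D_\sigma(f),
\label{eq:vertical1}\\
\Big|\sum_{j=0}^nc_j^2\big([\Gamma^j,\partial_3]g,\Gamma^jf\big)_{L^2}\Big|\le\frac1{50}\,|g|_{L^2,0}\,\D_0(f).
\label{eq:vertical2}
\end{gather}
In particular, $|\nabla_0f|_{L^2,\sigma}\le 2\D_\sigma(f)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:vertical}]
Let $e_3=(0,0,1)$ and $|\alpha|=j$. Since $\partial_z=\z^{-1}D$, Leibniz's rule gives
\[
[\Gamma^\alpha,\partial_3]f=\sum_{l=1}^{\alpha_3}\binom{\alpha_3}l\phi_l\,\partial_3\Gamma^{\alpha-le_3}f .
\]
By \eqref{eq:c1}, $\binom jl\,l!\,c_j\le(2^{12}\rho)^lc_{j-l}$. Also $(j+1)^\sigma\le 2^l(j-l+1)^\sigma$.
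Hence \eqref{eq:vertical1} follows from \eqref{eq:Cauchy}, Young's inequality, and
$5\sum_{l\ge 1}(2^{14}\rho_0)^l<1/50$.

For \eqref{eq:vertical2} we use the identity $\partial_3g\;Df=Dg\;\partial_3f$. If $1\le l\le\alpha_3$, it gives
\[
\big(\phi_l\,\partial_3\Gamma^{\alpha-le_3}g,\Gamma^\alpha f\big)_{L^2}=
\big(\phi_l\,\Gamma^{\alpha-(l-1)e_3}g,\partial_3\Gamma^{\alpha-e_3}f\big)_{L^2}.
\]
By \eqref{eq:c1}, $\binom jl\,l!\,c_j^2\le(2^{12}\rho)^lc_{j-l+1}c_{j-1}$. We conclude by \eqref{eq:Cauchy} and the
Cauchy-Schwarz inequality in $\alpha$.
\end{proof}

\subsection{The velocity along the layer}
For $\sigma\in\{0,1/2\}$ define
\[
E_\sigma^2:=\lambda_1^{-2}|\omega|_{L^2,\sigma}^2+|\theta|_{\Sl,\sigma}^2 .
\]
The following Lemma is the key estimate. The full gradient of $v$ has size $\lambda_1$, but the tangential
derivatives and the transport field have size $\beta$.

\begin{Lem}\label{lem:velocity}
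There exists $0<\delta\le 1$, depending only on $s$ and $\rho_0$, such that if $E_0\le\delta$ and
$(n+1)\epsilon^{1/s}\ge 1$, then for $\sigma\in\{0,1/2\}$,
\begin{gather}
\D_\sigma(v)\le C\lambda_1E_\sigma,\label{eq:elliptic}\\
|Tv|_{\Sl,\sigma-1}+|B|_{\Ul,\sigma-1}\le C\beta E_\sigma.\label{eq:tangential}
\end{gather}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
The operator $\nabla_0$ has constant coefficients. Hence
$\|\nabla_0f\|_{L^2}^2=\|\nabla_0\times f\|_{L^2}^2+\|\nabla_0\cdot f\|_{L^2}^2$ for any vector field $f\in H^1$.
We apply this to $f=\Gamma^\alpha v$ and use \eqref{eq:divcurl}, \eqref{eq:vertical1}, and \eqref{eq:product} to get
\[
\D_\sigma(v)\le\tfrac1{25}\D_\sigma(v)+|\omega|_{L^2,\sigma}+
C\big(|\theta|_{\Sl,0}\,\D_\sigma(v)+|\theta|_{\Sl,\sigma}\,\D_0(v)\big).
\]
If $\delta$ is small, this gives \eqref{eq:elliptic}, first for $\sigma=0$ and then for $\sigma=1/2$.
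Since $\beta=\lambda_1\epsilon^{1/s}$, it remains to bound the left side of \eqref{eq:tangential} by
$C\epsilon^{1/s}\D_\sigma(v)$. Put $d_j:=\|\nabla_0\Gamma^jv\|_{L^2}$.

\smallskip
{\em The tangential derivatives.} Clearly $\|T\Gamma^jv\|_\Sl\le d_j$. On the other hand, $\lambda_1\ge\lambda_2$ implies
that $\|\partial_zT\Gamma^jv\|_{L^2}\le C(\ell/\lambda_2)d_{j+1}=C\epsilon\,d_{j+1}$. Hence
\[
\|T\Gamma^jv\|_\Sl^2\le\sup_z\|T\Gamma^jv(\cdot,z)\|_{L^2(\R^2)}^2\le
2\|T\Gamma^jv\|_{L^2}\|\partial_zT\Gamma^jv\|_{L^2}\le C\epsilon\,d_jd_{j+1}.
\]
For $j<n$ we combine the two bounds with \eqref{eq:c1}. Since $\min(1,r)\le r^{2/s}$ for $r\ge 0$,
\begin{align*}
c_j\|T\Gamma^jv\|_\Sl&\le C\min\big(1,\epsilon^{1/2}(j+1)^{s/2}\big)(c_jd_j+c_{j+1}d_{j+1})\\
&\le C\epsilon^{1/s}(j+1)(c_jd_j+c_{j+1}d_{j+1}).
\end{align*}
For $j=n$ the first bound and the assumption on $n$ give $c_n\|T\Gamma^nv\|_\Sl\le\epsilon^{1/s}(n+1)c_nd_n$.
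Summing over $j$ we obtain $|Tv|_{\Sl,\sigma-1}\le C\epsilon^{1/s}\D_\sigma(v)$.

\smallskip
{\em The horizontal components of $B$.} Let $f=\Gamma^\alpha v$, let $\hat f(k,z)$ be its Fourier transform in $y$,
and let $\vartheta:=1-2/s\in(0,1)$. We have
\begin{gather*}
|\hat f(k,z)|^2\le 2\|\hat f(k,\cdot)\|_{L^2(\R)}\|\partial_z\hat f(k,\cdot)\|_{L^2(\R)},\\
|k_1|^\vartheta|k_2|^{1-\vartheta}\le\lambda_1^\vartheta\lambda_2^{1-\vartheta}\,\big|(k_1/\lambda_1,k_2/\lambda_2)\big| .
\end{gather*}
Multiplying these inequalities and integrating in $k$, we find that for any $z$,
\[
\int_{\R^2}|k_1|^\vartheta|k_2|^{1-\vartheta}|\hat f(k,z)|^2\,dk\le
C\lambda_1^\vartheta\lambda_2^{1-\vartheta}\ell\,\|\nabla_0f\|_{L^2}^2 .
\]
If $0\le\gamma<1/2$, $J$ is a unit interval, and $g\in L^2(\R)$ takes values in a Hilbert space, then
$\|g\|_{L^2(J)}\le C_\gamma\||k|^\gamma\hat g\|_{L^2}$. Indeed, the frequencies $|k|\le 1$ contribute a bounded
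function and the other frequencies a function in $L^2$. We apply this in $y_1$ with $\gamma=\vartheta/2$ and in $y_2$ with
$\gamma=(1-\vartheta)/2$. As $s>2$, we get
\[
\lambda_2^{-1}\|f\|_\Ul\le C\lambda_1^{-1/s}\lambda_2^{-3/2+1/s}\|\nabla_0f\|_{L^2}\le C\epsilon^{1/s}\|\nabla_0f\|_{L^2}.
\]
Hence $|B'|_{\Ul,\sigma-1}\le C\epsilon^{1/s}\D_\sigma(v)$.

\smallskip
{\em The vertical component of $B$.} The inner integral in \eqref{eq:B} is taken over an interval of length at most
$|z|+1$. Hence $\|\nabla_y^jb\|_\Ul\le C\|\Gamma^jTv\|_\Ul$. The derivatives that contain $D$ are computed from
\[
Db=-T\cdot v'-\tau b .
\]
By \eqref{eq:c1} and \eqref{eq:Cauchy}, the numbers $b_j:=c_j\|\Gamma^jb\|_\Ul$ and $t_j:=c_j\|\Gamma^jTv\|_\Ul$ satisfy
\[
b_j\le C(t_j+t_{j-1})+5\cdot 2^{12}\rho\sum_{l=0}^{j-1}(2^{13}\rho)^l\,b_{j-1-l},\qquad t_{-1}:=0 .
\]
The weights $(j+1)^{\sigma-1}$ decrease and $\rho\le 2^{-22}$. Therefore
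$|b|_{\Ul,\sigma-1}\le C|Tv|_{\Ul,\sigma-1}+\frac12|b|_{\Ul,\sigma-1}$, which completes the proof.
\end{proof}

\subsection{The energy inequality}
We now let $\rho$ be a smooth function of $t$ with values in $[\rho_0/2,\rho_0]$.

\begin{Prop}\label{prop:energy}
There exist $0<\delta\le 1$ and $K>0$, depending only on $s$ and $\rho_0$, such that for any $\nu\ge 0$,
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}E_0^2\le\frac{\dot\rho}{\rho}\big(E_{1/2}^2-E_0^2\big)+K\beta E_{1/2}^2
\end{equation}
at any time at which $E_0\le\delta$ and $(n+1)\epsilon^{1/s}\ge 1$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
The first term on the right side of \eqref{eq:energy} comes from $\dot c_j=jc_j\dot\rho/\rho$.
To estimate the other terms, we apply $\Gamma^j$ to \eqref{eq:omega}, take the scalar product with
$\lambda_1^{-2}c_j^2\,\Gamma^j\omega$, and sum over $j\le n$. Since $A\le a_1{\rm Id}$, the contribution of $A\omega$ is at most
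$a_1\lambda_1^{-2}|\omega|_{L^2,0}^2$. This is cancelled by the derivative of $\lambda_1^{-2}$.

\smallskip
{\em Transport.} Since $B\cdot\Gamma$ is divergence free, only the commutator $[\Gamma^j,B]\cdot\Gamma\omega$ contributes.
By \eqref{eq:commutator} and \eqref{eq:tangential}, its contribution is at most
\[
C\lambda_1^{-2}\big(\beta E_0\,|\omega|_{L^2,1/2}+\beta E_{1/2}\,|\omega|_{L^2,0}\big)|\omega|_{L^2,1/2}\le C\beta E_{1/2}^2 .
\]

{\em Stretching.} By the last expression for $N$ in \eqref{eq:F}, and by \eqref{eq:product} with $X=\Ul$,
\[
|N|_{\Ul,\sigma-1}\le C|Tv|_{\Ul,\sigma-1}\le C\beta E_\sigma,\qquad\sigma\in\{0,1/2\}.
\]
By Lemma \ref{lem:vertical} and \eqref{eq:elliptic}, $|\omega|_{L^2,0}+|\partial_3v|_{L^2,0}\le C\lambda_1$.
We apply \eqref{eq:product} with $g=Tv$, $f=\omega'$ and with $g=N$, $f=\partial_3v$, and obtain
$|F|_{L^2,-1/2}\le C\beta\lambda_1E_{1/2}$. The contribution of $F$ is therefore at most
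$\lambda_1^{-2}|F|_{L^2,-1/2}|\omega|_{L^2,1/2}\le C\beta E_{1/2}^2$.

\smallskip
{\em Viscosity.} Let $P:=\G\nabla_0\omega$ and $\D:=\D_0(\omega)$. After an integration by parts, the contribution of the
viscous term is $\nu\lambda_1^{-2}$ times
\[
V:=-\sum_{j=0}^nc_j^2\big(\Gamma^jP,\nabla_0\Gamma^j\omega\big)_{L^2}+
\sum_{j=0}^nc_j^2\big([\Gamma^j,\partial_3]P_3,\Gamma^j\omega\big)_{L^2}.
\]
By \eqref{eq:product} and Lemma \ref{lem:vertical}, $|(\G-{\rm Id})\nabla_0\omega|_{L^2,0}\le C\delta\D$ and
$|P|_{L^2,0}\le(2+C\delta)\D$. We write
\[
\Gamma^jP=\nabla_0\Gamma^j\omega+[\Gamma^j,\nabla_0]\omega+\Gamma^j\big((\G-{\rm Id})\nabla_0\omega\big)
\]
and use \eqref{eq:vertical1} and \eqref{eq:vertical2}. This gives
\[
V\le\Big(-1+\frac1{50}+C\delta+\frac{2+C\delta}{50}\Big)\D^2\le 0
\]
if $\delta$ is small. This is the only place where $\nu$ enters.

\smallskip
{\em The slope.} We apply $\nabla_y^j$ to \eqref{eq:theta} and take the scalar product with $c_j^2\nabla_y^j\theta$ in
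$L^2(\R^2)$. The term $(a_i+a_1+a_2)\theta_i$ has a favorable sign. Averaging over $z\in(0,1)$ does not increase the norms
$|\cdot|_{\Sl,\sigma}$ and $|\cdot|_{\Ul,\sigma}$, so \eqref{eq:tangential} also holds for $T\bar v$ and $\bar B'$.
In particular, $\|\Div_y\bar B'\|_{L^\infty}\le C\beta$. By this bound and \eqref{eq:commutator} with $X=\Sl$, the
transport term contributes at most $C\beta E_{1/2}^2$. By \eqref{eq:product} with $g=\theta$ and $X=\Sl$, the right side of
\eqref{eq:theta} has norm $|\cdot|_{\Sl,-1/2}$ at most $C\beta E_{1/2}$. Hence it also contributes at most $C\beta E_{1/2}^2$.
\end{proof}

\section{Proof of Theorem \ref{th:global} and Theorem \ref{th:limit}}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{th:global}]
Take $\rho_0:=2^{-22}/R$ and let $\delta$ and $K$ be as in Proposition \ref{prop:energy}. By Lemma \ref{lem:product} we can
decrease $\delta$ so that $E_0\le\delta$ implies $|\theta|\le 1/2$. Let $M:=\|\omega_0\|_{s,R}$. We may assume that $M>0$.

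\smallskip
{\em The initial data.} At $t=0$ we have $\theta=0$, and $\varphi_0$ is the identity. By Taylor's formula applied to
$f(\sinh(\zeta+w))$,
\[
D^kf(z)=\sum_{l=0}^k\frac{\partial_z^lf(z)}{l!}\,\partial_w^k\big(\sinh(\zeta+w)-\sinh\zeta\big)^l\Big|_{w=0}.
\]
Since $|\sinh(\zeta+w)-\sinh\zeta|\le 2\z$ for $|w|=1$, Cauchy's estimate gives
$|D^kf|\le 2^k\sum_{l\le k}(k!/l!)\z^l|\partial_z^lf|$. For $l\le k\le j$ we have $k!/l!\le j!/(j-k+l)!$. Hence
$\|\Gamma^\alpha\omega_0\|_{L^2}\le(4R)^j(j!)^sM$ for $|\alpha|=j$. It follows that $E_0(0)\le C_0M$ with an absolute
constant $C_0$, for any $n$.

For $\mu>0$ the function $\mu u(\mu t,x)$ solves \eqref{eq:NS} with viscosity $\mu\nu$. This substitution replaces $M$ by
$\mu M$ and $I$ by $I/\mu$, and it preserves the statement of the Theorem. We may therefore assume that $C_0M=\delta/2$.
With $\varepsilon_0:=\delta\log(3/2)/(2C_0K)$, the condition \eqref{eq:small} then means that $e^{KI}\le 3/2$.

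\smallskip
{\em Global existence.} Set
\[
\rho(t):=\rho_0\exp\Big(-K\int_0^t\beta(t')\,dt'\Big)\in[\rho_0/2,\rho_0].
\]
Let $[0,t_1]$ be a compact interval on which $v$ and $h$ exist, and take any $n\ge 6$ with $(n+1)\epsilon(t_1)^{1/s}\ge 1$.
Since $\epsilon$ does not increase, this condition holds on all of $[0,t_1]$. As long as $E_0\le\delta$, the inequality
\eqref{eq:energy} gives $\frac{d}{dt}E_0^2\le 2K\beta E_0^2$, and hence $E_0\le e^{KI}E_0(0)\le 3\delta/4$.
By continuity, $E_0\le\delta$ on $[0,t_1]$ for all such $n$. Lemma \ref{lem:product} and Lemma \ref{lem:velocity} now give
\begin{equation}\label{eq:bounds}
\begin{gathered}
|\theta|\le\tfrac12,\qquad\|\omega\|_{L^\infty}\le C\lambda_1,\qquad
\|\nabla_y^j\omega\|_{L^2}\le C_j\lambda_1\quad(j\ge 0),\\
\|Tv\|_{L^\infty}+\|B\|_{L^\infty}+\|\Gamma B\|_{L^\infty}\le C\beta,
\end{gathered}
\end{equation}
with constants independent of $t_1$, $\nu$, and $A$. By the first bound, $h$ exists on $[0,T_*)$. By the second bound and
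Lemma \ref{lem:local}, $T_*=\infty$. Uniqueness and smoothness are part of Lemma \ref{lem:local}.

\smallskip
{\em The bound on the vorticity.} By Lemma \ref{lem:conjugated} and \eqref{eq:bounds},
$|\omega\cdot\nabla_xv|\le C\beta|\omega|$. Hence \eqref{eq:vorticity} implies that
$\partial_t|\omega|+u\cdot\nabla|\omega|-\nu\Delta|\omega|\le(a_1+C\beta)|\omega|$ in the sense of distributions.
Since $KI\le\log(3/2)$, we obtain
\begin{equation}\label{eq:Lq}
\|\omega(t)\|_{L^q}\le C\lambda_1(t)\|\omega_0\|_{L^q},\qquad 1\le q\le\infty .
\end{equation}
This includes \eqref{eq:vorticity_bound}.

\smallskip
{\em The decay of the velocity.} Let $M_1:=\|\omega_0\|_{L^1}+M$ and $m(z):=\|\omega(t,\cdot,z)\|_{L^\infty(\R^2)}$.
For $j\ge 2$ we use the Gagliardo-Nirenberg inequality
\[
\|f\|_{L^\infty(\R^2)}\le C_j\|f\|_{L^1(\R^2)}^{1-2/(j+1)}\|\nabla^jf\|_{L^2(\R^2)}^{2/(j+1)} .
\]
Together with H\"older's inequality in $z$, \eqref{eq:bounds}, and \eqref{eq:Lq}, it gives
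$\|m\|_{L^{1+1/j}(\R)}\le C_j\lambda_1M_1$.
If $x=\varphi_t(y,z)$ and $\tilde x=\varphi_t(\tilde y,\tilde z)$, then $|\theta|\le 1/2$ implies that
$\ell|z-\tilde z|\le 2|x-\tilde x|$. Hence $|x-\tilde x|^2\ge\frac15\big(|x'-\tilde x'|^2+\ell^2|z-\tilde z|^2\big)$.
We split the Biot-Savart integral at $|x-\tilde x|=r$. In the inner part we write $d\tilde x=\ell\,d\tilde x'\,d\tilde z$ and
integrate first in $\tilde x'$. This yields
\begin{align*}
|v(t,x)|&\le C\ell\int_{\ell|z-\tilde z|\le 2r}m(\tilde z)\log\frac{4r}{\ell|z-\tilde z|}\,d\tilde z
+\frac C{r^2}\|\omega(t)\|_{L^1}\\
&\le C_j\lambda_1M_1\big(\ell\,(r/\ell)^{1/(j+1)}+r^{-2}\big).
\end{align*}
Take $r=\ell^{-1/2}$. We have $\lambda_1\ell=\lambda_2^{-1}$, and $\ell^{-1}\le\lambda_2^3$ by \eqref{eq:A}. Therefore
$|v(t,x)|\le C_jM_1\lambda_2^{-1+9/(2j+2)}$. Choosing $j$ large, we obtain \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
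Fix $t_1>0$. By \eqref{eq:vorticity_bound} and Lemma \ref{lem:local}, the fields $v^{(\nu)}$ are bounded in
$C\big([0,t_1],H^m\big)$ for any $m$, uniformly in $\nu\ge 0$. The difference $w:=v^{(\nu)}-v^{(0)}$ is divergence free,
vanishes at $t=0$, and satisfies
\[
w_t+(Ax+v^{(\nu)})\cdot\nabla w+Aw+w\cdot\nabla v^{(0)}=\nu\Delta w+\nu\Delta v^{(0)}-\nabla q
\]
for some $q$. The energy estimate in $H^m$ gives $\frac d{dt}\|w\|_{H^m}^2\le C(\|w\|_{H^m}^2+\nu^2)$ on $[0,t_1]$, where $C$ does
not depend on $\nu$. This proves the second statement. By \eqref{eq:decay}, it follows that
\[
\limsup_{\nu\to 0+}\ \sup_{t\ge 0}\|w(t)\|_{L^\infty}\le C\lambda_2(t_1)^{-1/2},
\]
with $C$ independent of $t_1$. The right side tends to zero as $t_1\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:sheet} and Theorem \ref{th:viscous}}\label{sec:complements}

\begin{proof}[Proof of Theorem \ref{th:sheet}]
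Let $h$ be the solution of \eqref{eq:h}, and let $\Phi_t$ be the flow of $B\cdot\Gamma$. Then $\varphi_t\circ\Phi_t$ is the flow
of $u$. In the variables $(y,\zeta)$, $z=\sinh\zeta$, the field $B\cdot\Gamma$ has the components $B$. By \eqref{eq:bounds},
its $C^1$-norm is integrable in time. Hence, in these variables, $\Phi_t-{\rm id}$, $d\Phi_t$, and $(d\Phi_t)^{-1}$ are bounded
uniformly in $t$. Moreover, $\Phi_t$, $d\Phi_t$, and $\Phi_t^{-1}$ converge uniformly as $t\to\infty$, and the limit $\Phi_\infty$ is a
$C^1$-diffeomorphism. In the variables $(y,z)$ this means that $\Phi_t$ moves $y$ by a bounded amount, changes $\z$ by
a bounded factor, and satisfies $|d\Phi_t|\le C\z$.

The components of the vector field $\omega$ with respect to the coordinates $(y,z)$ are
$W(t):=(\omega_1/\lambda_1,\omega_2/\lambda_2,N/\ell)$. For $\nu=0$ the vorticity is pushed forward by the flow, so that
\[
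W(t)=(d\Phi_t\,\omega_0)\circ\Phi_t^{-1}.
\]
Since $\omega_0\in\Sz$, these fields decay rapidly, uniformly in $t$. They converge uniformly to
$W:=(d\Phi_\infty\,\omega_0)\circ\Phi_\infty^{-1}\ne 0$. The maps $\varphi_t$ preserve the volume, so $W(t)$ and $W$ are
divergence free. If $W_1=W_2=0$ then $\partial_zW_3=0$, and the decay forces $W_3=0$, which is a contradiction.
This proves the first statement. It implies the lower bound on $\|\omega(t)\|_{L^\infty}$ for large $t$. On bounded time
intervals the bound holds because $\|\omega(t)\|_{L^\infty}$ is continuous and positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:viscous}]
Write $\lambda:=\lambda_1=\lambda_2$ and $\sigma(t):=\int_0^t\lambda^{-2}\,dt'$. After the horizontal Fourier transform,
$\curl(-\Delta)^{-1}$ is a convolution in $x_3$ with a kernel bounded by $Ce^{-|k||x_3|}$. Hence
\[
\|v\|_{L^\infty}\le C\|v\|_{\A_\infty}\le C\|\omega\|_{\A_1},\qquad
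\|v\times\omega\|_{\A_1}\le C\|\omega\|_{\A_1}^2 .
\]
Let $S(t,t')$ be the solution operator of the linear equation $f_t+Ax\cdot\nabla f=Af+\nu\Delta f$.
With $\mu(t):=\lambda(t)/\lambda(t')\ge 1$ we have
\[
\big(S(t,t')f\big)(x)=\diag(\mu,\mu,\mu^{-2})\,g(t,x'/\mu,\mu^2x_3),
\]
where $g_t=\nu\big(\mu^{-2}(\partial_{x_1}^2+\partial_{x_2}^2)+\mu^4\partial_{x_3}^2\big)g$ and $g|_{t=t'}=f$.
The norm of $\A_1$ is invariant under horizontal dilations. Also, $\mu^4\ge\mu^{-2}$, and the integral of $\mu^{-2}$ over
$[t',t]$ equals $\lambda(t')^2(\sigma(t)-\sigma(t'))$. The bounds for the heat kernel and its gradient therefore give
\[
\|S(t,t')f\|_{\A_1}\le\frac{\lambda(t')}{\lambda(t)}\|f\|_{\A_1},\qquad
\|S(t,t')\curl f\|_{\A_1}\le\frac{C\,\|f\|_{\A_1}}{\lambda(t)\sqrt{\nu(\sigma(t)-\sigma(t'))}}.
\]
The nonlinear term in \eqref{eq:vorticity} is $\curl(v\times\omega)$. By Duhamel's formula, the continuous function
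$Y(t):=\lambda(t)\|\omega(t)\|_{\A_1}$ satisfies
\[
Y(t)\le Y(0)+C\int_0^t\frac{Y(t')^2\,\dot\sigma(t')}{\sqrt{\nu(\sigma(t)-\sigma(t'))}}\,dt'\le
Y(0)+2C\sqrt{\frac{\sigma(\infty)}\nu}\,\sup_{t'\le t}Y(t')^2
\]
on $[0,T_*)$. If $\varepsilon_1$ is small, a continuity argument gives $Y\le 2Y(0)$. Hence
$\|v(t)\|_{L^\infty}\le C\|\omega_0\|_{\A_1}/\lambda(t)$, and $T_*=\infty$ by Lemma \ref{lem:local}.
For the last statement take $a_1=a_2=Lt/(1+t^2)$ with $L$ large.
\end{proof}

\appendix

\section{The local theory}\label{sec:local}
In this Appendix we collect the facts about local solutions that were used above. For $u=Ax+v$ and
$\p=q-\frac12x\cdot(\dot A+A^2)x$, the equation \eqref{eq:NS} reads
\begin{equation}\label{eq:v}
v_t+(Ax+v)\cdot\nabla v+Av=\nu\Delta v-\nabla q,\quad\Div v=0,\quad v|_{t=0}=v_0.
\end{equation}

\begin{Lem}\label{lem:local}
Assume that $A(t)$ is smooth, diagonal, and trace free, that $\nu\ge 0$, and that $\omega_0\in\Sz$. Then \eqref{eq:v} has a unique
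maximal solution $v\in C\big([0,T_*),H^3\big)$. It is smooth, $\omega\in C^\infty\big([0,T_*),\Sz\big)$, and
\begin{equation}\label{eq:symbol}
|\partial_t^k\partial_x^\alpha v(t,x)|\le C_{k,\alpha}\x^{-2-|\alpha|}
\end{equation}
locally uniformly in $t$. If $t_1\le T_*$ is finite, then for any $m$ the norm $\|v\|_{H^m}$ is bounded on $[0,t_1)$ in terms of
$m$, $t_1$, $A$, $v_0$, and $\sup_{t<t_1}\|\omega\|_{L^\infty}$, uniformly in $\nu$. For $\nu>0$ it is also bounded in terms of
$m$, $t_1$, $A$, $v_0$, $\nu$, and $\sup_{t<t_1}\|v\|_{L^\infty}$. If either supremum is finite, then $T_*>t_1$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:local}]
The substitution $x=\diag(\lambda_1,\lambda_2,\ell)\,y$ removes the term $Ax\cdot\nabla v$ from \eqref{eq:v}. It leaves a system whose
coefficients depend only on $t$, and existence and uniqueness follow by the energy method of \cite[Chapter 3]{MB}
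(see also \cite{HS,CW}). The operator $Ax\cdot\nabla$ is skew-symmetric, and its commutator with $\partial^\alpha$ is a multiple of
$\partial^\alpha$ of size at most $|\alpha||A|$. Hence the usual estimate takes the form
\[
\frac d{dt}\|v\|_{H^m}^2+2\nu\|\nabla v\|_{H^m}^2\le C_m\big(|A|+\|\nabla v\|_{L^\infty}\big)\|v\|_{H^m}^2 .
\]
By \eqref{eq:vorticity}, we also have $\frac d{dt}\|\omega\|_{L^2}\le C(|A|+\|\omega\|_{L^\infty})\|\omega\|_{L^2}$. The bound in terms of
$\|\omega\|_{L^\infty}$ now follows from Gronwall's inequality and the inequality of Beale, Kato, and Majda \cite{BKM},
\[
\|\nabla v\|_{L^\infty}\le C\big(1+\|\omega\|_{L^2}+\|\omega\|_{L^\infty}\log(e+\|v\|_{H^3})\big).
\]
For $\nu>0$ the nonlinear term can instead be bounded by $C_m\|v\|_{L^\infty}\|v\|_{H^m}\|\nabla v\|_{H^m}$ and absorbed by the
dissipation. A bound in $H^3$ allows the solution to be continued.

Finally, regard \eqref{eq:vorticity} as a linear equation for $\omega$, in which $v$ and its derivatives in $x$ are bounded on compact
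time intervals. Since $(Ax+v)\cdot\nabla\x^k=O(\x^k)$, energy estimates with the weights $\x^k$ show that $\omega$ stays in $\Sz$.
The time derivatives are obtained from the equation, and \eqref{eq:symbol} follows from the Biot-Savart formula.
\end{proof}

\end{document}
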